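# Sharp Volume Estimates for Parabolic Nodal and Singular Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the optimal dependence on the frequency in the parabolic Minkowski estimates of Hallgren, Koirala and Ma. If a caloric function has frequency at most $\Lambda$, the parabolic $r$-neighborhoods of its effective nodal and singular sets have volume at most $C\Lambda r$ and $C\Lambda^2r^2$. The previous constant was $C^{\Lambda^4}$. For equations with real analytic coefficients we prove the corresponding sharp local estimates, together with a covering by regular parabolic Lipschitz graphs of sharp content. The singular set estimate appears to be new already for harmonic functions in dimension $n\ge3$.

## 1. Introduction

Consider a real solution $u$ of
$$\partial_tu=\operatorname{div}(a\nabla u)+b\cdot\nabla u+b_0u\tag{1.1}$$
in a region of $\mathbb R^n\times\mathbb R$, the model being the heat equation. We are concerned with the size of
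$$Z(u)=\{u=0\},\qquad S(u)=\{u=|\nabla u|=0\}.$$
Hallgren, Koirala and Ma [HKM] proved that the parabolic $r$-neighborhoods of these sets have volume $O(r)$ and $O(r^2)$. For caloric functions of frequency at most $\Lambda$ their constant is $C^{\Lambda^4}$, which they did not expect to be optimal. We show that the optimal constants are $C\Lambda$ and $C\Lambda^2$. Section 1.2 states the results and Section 1.3 describes the method.

### 1.1. Background

For analytic equations, nodal bounds that are linear in the doubling index go back to Donnelly–Fefferman [DF] and Lin [Lin]; see [JM] for tubular neighborhoods. Parabolic equations with less regular coefficients are treated in [HL, HJ]. The nodal half of our results uses the same kind of one-variable complex analysis as [DF, Lin]. The main work concerns $S(u)$.

In the elliptic case, Lin conjectured that $\mathcal H^{n-2}(S(u))\le CN^2$ locally, where $N$ is the frequency. Naber and Valtorta [NV] proved a Minkowski estimate with constant $C^{N^2}$. For harmonic functions, Shen and Zhuge [SZ] recently reached $N^2\log^2N$, and Foster, Greilhuber, Jiang and Wang [FGJW] then proved the conjecture. These two papers bound the Hausdorff measure. To our knowledge, a quadratic bound for neighborhoods at every radius was known only for polynomials [W] and, by work of Foster, in the plane (see [FGJW, Remark 1.3]).

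Parabolic singular sets have been studied after [HKM] in homogenization [C] and at large times [CW]. We know of no published improvement of the constant $C^{\Lambda^4}$.

### 1.2. Main results

For $\mathbf x=(x,t)$ let $P(\mathbf x,r)=B(x,r)\times(t-r^2,t+r^2)$, and let $P(E,r)=\bigcup_{\mathbf x\in E}P(\mathbf x,r)$. We write $\mathcal H^k_{\mathcal P}$ for parabolic Hausdorff measure and $|E|$ for Lebesgue measure, which is a constant multiple of $\mathcal H^{n+2}_{\mathcal P}$. As in [HKM], put $\mathscr C^{n+1}=Z$ and $\mathscr C^n=S$.

#### 1.2.1. Analytic setting

Let $M\ge1$. We assume that the coefficients of (1.1) are real, that $a$ is symmetric with $M^{-1}\mathrm{Id}\le a\le M\,\mathrm{Id}$, and that
$$a,b,b_0\text{ are holomorphic and bounded by }M\text{ within distance }M^{-1}\text{ of }P(\mathbf 0,5)\text{ in }\mathbb C^{n+1}.\tag{1.2}$$
We use the doubling quantity of [HKM],
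$$\Theta=\sup_{|t|\le2}\frac{\int_{B(0,5)\times[-25,t]}u^2}{\int_{B(0,1/2)}u^2(x,t)\,dx}<\infty.\tag{1.3}$$

**Theorem 1.1.** *Let $u$ solve (1.1) on $P(\mathbf 0,5)$, and assume (1.2) and (1.3). For $k\in\{n,n+1\}$ and every $r>0$,*
$$\big|P(\mathscr C^k(u),r)\cap P(\mathbf 0,\tfrac14)\big|\le C(M)\big(r\log(2+\Theta)\big)^{n+2-k}.$$

A *vertical $k$-plane* is a translate of $L\times\mathbb R$, where $L\subset\mathbb R^n$ is a subspace of dimension $k-2$. A compactly supported map on such a plane is *$\epsilon$-regular* if its parabolic Lipschitz constant and the parabolic BMO norm of its half time derivative are less than $\epsilon$.

**Corollary 1.2.** *In the setting of Theorem 1.1, let $\epsilon>0$. There are vertical $k$-planes $V_i$, points $\mathbf x_i\in V_i$, radii $r_i\le1$ and smooth $\epsilon$-regular maps $F_i:V_i\to V_i^\perp$ whose graphs over $V_i\cap P(\mathbf x_i,10r_i)$ cover $\mathcal H^k_{\mathcal P}$-almost all of $\mathscr C^k(u)\cap P(\mathbf 0,\frac14)$, and such that*
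$$\sum_ir_i^k\le C(M)\log^{n+2-k}(2+\Theta).$$

The corresponding theorems in [HKM, §1.2.1] have unspecified constants $C(M,\Theta)$ and $C(\epsilon,M,\Theta)$.

#### 1.2.2. Caloric setting

Here our hypotheses are those of [HKM, §1.2.2]. Let $\Gamma$ be the heat kernel, and set
$$H_{\mathbf x}(\tau)=\int u^2(y,t-\tau)\Gamma(x-y,\tau)\,dy,\qquad N_{\mathbf x}(\tau)=\frac{2\tau}{H_{\mathbf x}(\tau)}\int|\nabla u|^2(y,t-\tau)\Gamma(x-y,\tau)\,dy.$$
We take $u\not\equiv0$ to be caloric on $\mathbb R^n\times(t_0,t_1)$, where $t_0<-10^5$ and $t_1>1$. We assume *mild growth*, meaning that $H_{(0,t_1)}$ is locally bounded on $(0,t_1-t_0)$. The effective nodal and singular sets are
$$Z_r(u)=\Big\{\mathbf x\in P(\mathbf 0,1):\inf_{P(\mathbf x,s/16)}u^2\le\tfrac18H_{\mathbf x}(s^2)\ \ \forall s\in[r,1]\Big\},$$
$$S_r(u)=\Big\{\mathbf x\in P(\mathbf 0,1):\inf_{P(\mathbf x,s/16)}(u^2+2s^2|\nabla u|^2)\le\tfrac1{16}H_{\mathbf x}(s^2)\ \ \forall s\in[r,1]\Big\}.$$
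They contain $Z(u)\cap P(\mathbf 0,1)$ and $S(u)\cap P(\mathbf 0,1)$, and we denote them by $\mathscr C_r^{n+1}(u)$ and $\mathscr C^n_r(u)$.

**Theorem 1.3.** *Let $u$ be caloric as above, with $N_{\mathbf 0}(10^5)\le\Lambda$ and $\Lambda\ge1$. For $k\in\{n,n+1\}$ and $r\in(0,1]$,*
$$\big|P(\mathscr C_r^k(u),r)\cap P(\mathbf 0,1)\big|\le C(\Lambda r)^{n+2-k}.$$

**Remark 1.4.**

1. For every $n\ge2$ and both values of $k$, Theorems 1.1 and 1.3 are sharp up to the constant $C$, at all radii where they are nontrivial. See Section 6.4.
2. The local results of [HKM] also cover inequalities with Lipschitz coefficients, about which we prove nothing. Some hypothesis like (1.2) is needed for the sharp bound: the harmonic lifts of the eigenfunctions in the preprint [O] are stationary solutions with smooth coefficients that violate the nodal estimate of Theorem 1.1.

### 1.3. Outline of the proof

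Take $\lambda\approx1/r$ and collect the derivatives $\lambda^{-j}\nabla^ju$, $j\lesssim\Lambda$, into one vector $J$. This vector never vanishes and varies on the scale $r$. Our two neighborhoods lie in the sets where the entries of order at least one, respectively two, dominate $J$ (Section 2).

In Section 3, an estimate along spatial lines gives the nodal bound. The same estimate along time lines shows that $u$ is nearly harmonic at scale $r$ outside a set of volume $C\Lambda^2r^2$. Local solutions need not be analytic in time, so this step uses an interpolation argument.

For the singular set we study $f=\log|W|$, where $W$ is a reweighting of $J$. Write $|D|=(-\Delta)^{1/2}$. In Section 5 we adapt the central idea of [FGJW], which compares a pointwise lower bound for $-|D|f$ with Plancherel's identity. It shows that $|D|f+|\nabla f|$ is small relative to $\lambda$, up to an error of $L^2$ norm $C\Lambda$.

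This error detects actual singular points. It does not detect regions where $u$ resembles $e^{\lambda x_1}\cos\lambda x_2$, and such regions can make up most of the effective singular set. They are handled by our main new tool, a weak-type inequality for the operator $|D|h+|\nabla h|$ (Theorem 4.1). It follows from a monotonicity formula along a family of obstacle problems. The idea of combining a fractional obstacle problem with Plancherel's identity to obtain a weak-type bound comes from the work of Ouyang, Spector and Stockdale on Riesz transforms [OSS].

The outcome is a recursion in $\lambda$, which we solve in Section 6.

**Notation.** Constants $C,c>0$ depend only on $n$ unless other parameters are shown. We write $B_\rho\subset\mathbb R^n$ and $\mathbb B_\rho\subset\mathbb C^n$ for balls about the origin, and $\|v\|_\rho=\sup_{\mathbb B_\rho}|v|$. For holomorphic $v$, Hadamard's three circles theorem says that $\log\|v\|_\rho$ is convex in $\log\rho$. Gradients are spatial, and tensors carry the Hilbert–Schmidt norm.

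## 2. Jets of Admissible Solutions

This section formulates the estimate behind all of our results and collects the properties of $J$. Fix $R=100n$. Let $\kappa\in(0,\frac1{64}]$ be a small dimensional constant, to be chosen in Section 6.1. Until then, $C$ and $c$ are independent of $\kappa$.

**Definition 2.1.** Let $\Lambda\ge1$ and let $I$ be a compact interval with $|I|\ge1/\Lambda$. Let $u\in C^\infty(\mathbb B_R\times I)$ be holomorphic in space and real on $B_R\times I$. We call $u$ *$\Lambda$-admissible* if the following hold.

(a) We have $\partial_tu=a^{ij}\partial_{ij}u+b\cdot\nabla u+b_0u$. The coefficients are holomorphic on $\mathbb B_R\times\{s\in\mathbb C:\operatorname{dist}(s,I)<1\}$ and real at real points, with $a$ symmetric, $|a-\mathrm{Id}|\le\kappa$ and $|b|,|b_0|\le1$.

(b) For all $t\in I$, we have $0<\|u(\cdot,t)\|_R\le e^\Lambda\|u(\cdot,t)\|_1$.

Let $m=\lceil2C_1\Lambda\rceil$, where $C_1\ge1$ is the constant of Lemma 2.3 below. For $\lambda>0$ put $\beta_j=\lambda^{-j}|\nabla^ju|$ and
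$$\mathcal E^1_\lambda=\Big\{\sum_{j=1}^m\beta_j^2\ge\beta_0^2\Big\},\qquad\mathcal E^2_\lambda=\Big\{\sum_{j=2}^{m+2}\beta_j^2\ge\kappa^2\beta_0^2+\beta_1^2\Big\}.$$
For $p\in\{1,2\}$ it follows that
$$\sum_{j=p}^m\beta_j^2<\sum_{j<p}\beta_j^2\quad\text{outside }\mathcal E_\lambda^p.\tag{2.1}$$

**Theorem 2.2.** *There is $\kappa=\kappa(n)$ such that every $\Lambda$-admissible $u$ satisfies*
$$|\mathcal E^p_\lambda\cap(B_1\times I)|\le C(\Lambda/\lambda)^p|I|\qquad\text{for all }\lambda>0,\ p\in\{1,2\}.$$

The proof is completed in Section 6.1. By subdividing $I$, we can always arrange that $1/\Lambda\le|I|\le2/\Lambda$. If in addition $\sup_{t\in I}\|u(\cdot,t)\|_R=1$, we call $u$ *normalized*.

**Lemma 2.3.** *A normalized $u$ has the following properties.*

1. *$|\partial_t^i\nabla^ju|\le(Ci^2)^i\,j!\,12^{-j}$ on $\mathbb B_{R/2}\times I$, with $0^0=1$.*
2. *$\|\log|u(\cdot,t)|\|_{L^s([-5,5]^n)}\le C_s\Lambda$ for $t\in I$ and $1\le s<\infty$.*
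3. *At each point of $B_5\times I$ there is $j_0\le C_1\Lambda$ with $|\nabla^{j_0}u|\ge j_0!\,e^{-C_1\Lambda}$.*

*Proof.* The three circles theorem gives $\|u(\cdot,t)\|_{1+1/\Lambda}\le e\|u(\cdot,t)\|_1$. By Cauchy's estimates and the equation, $\|\partial_tu\|_1\le C\Lambda^2\|u\|_1$ at each time. Thus $\log\|u(\cdot,t)\|_1$ varies by at most $C\Lambda$ on $I$, and
$$\|u(\cdot,t)\|_1\ge e^{-C\Lambda}\qquad(t\in I).\tag{2.2}$$

(1) Fix $i\ge1$, and let $U_l=\sup_t\|\partial_t^lu\|_{R-l/i}$ for $l\le i$. Differentiating the equation in time gives
$$U_{l+1}\le Ci^2\sum_{d=0}^l\binom ld d!\,U_{l-d}\le Ci^2\sum_{d=0}^li^dU_{l-d}.$$
By induction $U_l\le(2Ci^2)^l$. Now apply Cauchy's estimates on polydiscs of radius $12\sqrt n$.

(2) Let $\phi\le0$ be subharmonic in $\{|z|<10\}\subset\mathbb C$, and let $|z_0|\le1$. The Riesz representation and Harnack's inequality give $\|\phi\|_{L^s(-5,5)}\le C_s|\phi(z_0)|$. Apply this to $\log|u|$ in one coordinate after another, with the point supplied by (2.2).

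(3) Since $\mathbb B_1$ lies within distance $6$ of any $x\in B_5$, we have
$$e^{-C\Lambda}\le\sum_j6^j|\nabla^ju(x,t)|/j!.$$
By (1), the terms with $j>C'\Lambda$ sum to at most half of the left side when $C'$ is large. One of the other terms gives the claim. ∎

For the rest of Sections 2, 3 and 5, $u$ is normalized and $\lambda\ge A_\kappa\Lambda$, with $A_\kappa$ sufficiently large. In particular $q:=(m+2)/\lambda\le\kappa$. Define
$$J=(\lambda^{-j}\nabla^ju)_{0\le j\le m},\qquad\mathcal L=a^{ij}\partial_{ij}+b\cdot\nabla-\partial_t,\qquad\mathcal R_j=\mathcal L(\lambda^{-j}\nabla^ju).$$

**Lemma 2.4.** *On $\mathbb B_{R/2}\times I$ we have $|\partial_t^iJ|\le2(Ci^2)^i$ and $|\nabla J|\le2\lambda$. On $B_5\times I$ we have*
$$\beta_{m+1},\beta_{m+2}\le q|J|,\qquad|J|\ge(\Lambda/\lambda)^{C\Lambda},\tag{2.3}$$
$$|\mathcal LJ|\le C\Lambda\lambda|J|,\qquad\sum_{j=0}^{m+1}\beta_j|\mathcal R_j|\le Cq|\nabla J|^2+C\Lambda^2|J|^2,\tag{2.4}$$
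$$|\nabla J|\le2\lambda|J|,\qquad|\partial_tJ|\le C\lambda^2|J|.\tag{2.5}$$

*Proof.* The first assertions follow from Lemma 2.3(1), since $j!\lambda^{-j}\le q^j$ for $j\le m+2$. For $j\in\{m+1,m+2\}$ we have $j-j_0\ge1+C_1\Lambda$, so
$$\beta_j\le j!\lambda^{-j}\le q^{j-j_0}j_0!\lambda^{-j_0}\le q^{1+C_1\Lambda}e^{C_1\Lambda}\beta_{j_0}\le q|J|.$$
Also $|J|\ge\beta_{j_0}\ge m!\lambda^{-m}e^{-C_1\Lambda}$. This proves (2.3).

The $i$-th spatial derivatives of the coefficients are bounded by $Ci!$. Hence, for $j\le m+1$, Leibniz's rule gives
$$|\mathcal R_j|\le C\lambda^2\sum_{i=1}^jq^i(\beta_{j-i+2}+\beta_{j-i+1})+C\sum_{i=0}^jq^i\beta_{j-i}.$$
The first sum is empty for $j=0$ and never involves $\beta_0$. Young's convolution inequality, (2.3) and the identity $|\nabla J|^2=\lambda^2\sum_1^{m+1}\beta_j^2$ now give (2.4). Finally, (2.5) follows from (2.3) and the bound on $\mathcal LJ$. ∎

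## 3. Estimates Along Lines

Here we bound the sets on which $J$ varies quickly in space or in time. Both bounds come from one counting lemma.

**Lemma 3.1.** *Let $I'\subset\mathbb R$ be a compact interval of length $\ell$. Let $G$ be a holomorphic map from the concentric disc of radius $2\ell$ to $\mathbb C^d$, real on the real axis. Suppose that $|G|\le1$ and $\max_{I'}|G|\ge e^{-K}$, where $K\ge1$. Then, for any $L>0$, a $1/L$-separated subset of $\{s\in I':|G'(s)|\ge L|G(s)|\}$ has at most $C_*K$ points, with $C_*$ absolute.*

*Proof.* We may take $I'=[-1,1]$. Let $s_*$ maximize $|G|$ on $I'$.

First consider a scalar holomorphic function $g$, and put $K_g=1+\log(\sup_{|z|\le3}|g|/|g(s_*)|)$. We show that the count for $g$ is at most $CK_g$. By Jensen's formula and the Borel–Carathéodory inequality, $g$ has at most $CK_g$ zeros $z_i$ in $\{|z|\le2\}$, and
$$|g'/g-\Sigma|\le CK_g\ \text{ on }I',\qquad\Sigma(s)=\sum_i(s-z_i)^{-1}.$$
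If $L\le2CK_g$ the claim is trivial, so assume otherwise.

Discard the at most $CK_g$ points within $1/L$ of a zero. The sum of $\sum_i|s-z_i|^{-2}$ over the remaining points is at most $CK_gL^2$. After discarding $CK_g$ more points, each remaining $s$ therefore satisfies $\sum_i|s-z_i|^{-2}\le L^2$, as well as $|\Sigma(s)|\ge L/2$. Thus $|\Sigma|\ge L/4$ within distance $1/(16L)$ of $s$. These intervals are disjoint. The classical inequality
$$|\{s\in\mathbb R:|\Sigma(s)|\ge y\}|\le C\,\#\{z_i\}/y$$
(see [BE, §5.6]) finishes the scalar case.

In general, let $g=X\cdot G$ with $X$ a standard Gaussian vector in $\mathbb R^d$. If $|G'(s)|\ge L|G(s)|$, then $|g'(s)|\ge L|g(s)|$ with probability at least $\frac12$. This follows by using a reflection that exchanges the directions of $G(s)$ and $G'(s)$. The mean value inequality gives $\mathbb E\sup_{|z|\le3}|g|^2\le C$, and $\mathbb E\log|g(s_*)|\ge-K-C$. Hence $\mathbb EK_g\le CK$, and we take expectations in the scalar bound. ∎

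**Proposition 3.2.** *For every $t\in I$ and $L>0$,*
$$|\{x\in B_2:|\nabla J|\ge L|J|\}|\le\frac{C\Lambda}L,\qquad\int_{B_2}\frac{|\nabla J|^2}{|J|^2}\,dx\le C\Lambda\lambda.$$

*Proof.* Apply Lemma 3.1 to $J/2$ on each coordinate segment crossing $[-2,2]^n$. Since $|J|\ge|u|$, we may take $K$ to be $1$ plus the mean of $|\log|u||$ on the segment. The subset of the segment where $|\partial_iJ|\ge L|J|/\sqrt n$ then has length at most $CK/L$. Integrating over the segments and using Lemma 2.3(2) gives the first bound. The second follows from the first and (2.5). ∎

**Proposition 3.3.** *For every $L>0$, the set $\mathcal T_L=\{(x,t)\in B_2\times I:|\partial_tJ|\ge L|J|\}$ satisfies $|\mathcal T_L|\le C\Lambda^2|I|/L$.*

*Proof.* Fix $x\in B_2$ and a small dimensional constant $\eta$. Call a dyadic subinterval $I'\subset I$, of length $\ell$ and center $t'$, *good* if $\ell\le\eta$ and $|u(x,t')|\ge e^{-\eta/\ell}$. We claim that on a good interval
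$$|\{t\in I':(x,t)\in\mathcal T_L\}|\le C/(\ell L).\tag{3.1}$$

It suffices to show that this set cannot contain $d=\lceil4C_*\eta/\ell\rceil$ points that are $1/L$-separated. Suppose it does. Let $G$ be the Hermite interpolation polynomial of $J(x,\cdot)$ with a double node at each of these points and one further node at $t'$. By Lemma 2.4, the divided differences of order $i\le2d$ are at most $\sup|\partial_t^iJ|/i!\le2(Cd)^i$. Newton's formula gives
$$|G(z)|\le2\sum_{i\le2d}(3Cd\ell)^i\le4\qquad(|z-t'|\le2\ell),$$
provided $\eta$ is small. Lemma 3.1 applies to $G/4$ with $K=3\eta/\ell$ and yields $d\le3C_*\eta/\ell$. This contradiction proves (3.1).

The maximal good intervals cover every $t$ with $u(x,t)\ne0$, and $\{u=0\}$ is a null set. A given interval of generation $j\ge1$ can be maximal good only if its parent is not good. By Lemma 2.3(2) with $s=3$, this occurs for a set of $x$ of measure at most $C2^{-3j}$. The same bound is trivial if $j=0$ or if the parent is longer than $\eta$, since then $j\le C$. Therefore
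$$|\mathcal T_L|\le C\sum_{j\ge0}2^j\cdot2^{-3j}\cdot\frac{2^j\Lambda}L\le\frac{C\Lambda}{L}\le\frac{C\Lambda^2|I|}L.\qquad∎$$

## 4. A Weak-Type Inequality for the Half-Laplacian

This section is independent of the equation. We work on the torus $\mathbb T=(\mathbb R/20\mathbb Z)^n$, where
$$|D|h(x)=c_n\,\mathrm{p.v.}\!\int_{\mathbb R^n}\frac{h(x)-h(x+y)}{|y|^{n+1}}\,dy.\tag{4.1}$$
We write $[g]^2=\int g\,|D|g$ for the squared $H^{1/2}$ seminorm.

**Theorem 4.1.** *Let $h\in C^\infty(\mathbb T)$ and $0\le c_0<\mu$. Suppose that $\psi:=c_0-|D|h\ge0$, and put $Q=\psi^2-|\nabla h|^2$. For every $\delta\ge0$,*
$$\mu^2|\{\psi\ge2\mu\}|\le\frac32\int(|Q|-\delta)_++\frac{3\delta}\mu\int\Big(\psi-\frac\mu2\Big)_+.$$

### 4.1. The obstacle problems

For $\alpha\ge\mu$, let $g_\alpha$ minimize $\frac12[g]^2+\int(\alpha-\psi)g$ among nonnegative $g\in H^{1/2}(\mathbb T)$. A minimizer exists because $\alpha-\psi$ has positive mean. Put
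$$h_\alpha=h+g_\alpha,\qquad\psi_\alpha=c_0-|D|h_\alpha,\qquad\Omega_\alpha=\{g_\alpha>0\}.$$
The following properties are standard for the fractional obstacle problem (compare [S]). We include the proofs.

**Lemma 4.2.** *Let $\mu\le\alpha<\alpha'=\alpha+s$ and $\tau=g_\alpha-g_{\alpha'}$.*

1. *$g_\alpha\in H^1\cap C^0$ and $\min(\psi,\alpha)\le\psi_\alpha\le\alpha$. Moreover, $\psi_\alpha=\alpha$ on $\Omega_\alpha$ and $\psi_\alpha\ge\psi$ off $\Omega_\alpha$.*
2. *$\tau\ge0$ and $\|\nabla h_\alpha\|_\infty\le\|\nabla h\|_\infty$.*
3. *$|D|\tau=\psi_{\alpha'}-\psi_\alpha\le s1_{\Omega_\alpha}$, with equality on $\Omega_{\alpha'}$. In particular, $\|\psi_{\alpha'}-\psi_\alpha\|_{L^1}\le2s|\Omega_\alpha|$.*
4. *$s^{-1}\int_\mu^{2\mu}\|\nabla(g_\alpha-g_{\alpha+s})\|_{L^2}^2\,d\alpha\to0$ as $s\to0$.*

*Proof.* (1) The functional
$$\tfrac12[g]^2-\int(\psi-\alpha)_+g+\int(\alpha-\psi)_+g_+$$
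agrees with ours on nonnegative functions, and it does not increase when $g$ is replaced by $g_+$. So $g_\alpha$ minimizes it without constraint. Nonnegative and nonpositive variations give
$$\min(\psi,\alpha)+(\alpha-\psi)_+1_{\Omega_\alpha}\le\psi_\alpha\le\alpha.$$
Thus $|D|g_\alpha$ is bounded, and $g_\alpha\in W^{1,p}$ for all finite $p$.

If $0\le g\in H^1$, then $|D|g=\lim_{y\to0}(g-e^{-y|D|}g)/y$ in $L^2$. Hence
$$|D|g\le0\quad\text{a.e. on }\{g=0\}.\tag{4.2}$$
This gives the last assertion of (1). Note also that $\mathbb T\setminus\Omega_\alpha$ has positive measure, because $\psi_\alpha$ has mean $c_0<\alpha$.

(2) Suppose $\tilde h\in H^1$ satisfies $\tilde h\ge h$ and $c_0-|D|\tilde h\le\alpha$. The function $w=(h_\alpha-\tilde h)_+$ vanishes off $\Omega_\alpha$, so
$$[w]^2\le\int w\,|D|(h_\alpha-\tilde h)\le0.$$
Hence $w=0$, that is, $h_\alpha\le\tilde h$. Using this at level $\alpha'$ with $\tilde h=h_\alpha$ gives $\tau\ge0$. Using it with $\tilde h=h_\alpha(\cdot+v)+|v|\,\|\nabla h\|_\infty$ gives the Lipschitz bound.

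(3) On $\Omega_\alpha$ use (1), and off $\Omega_\alpha$ apply (4.2) to $\tau$. The $L^1$ bound holds because $|D|\tau$ has mean zero.

(4) In this step constants may depend on $h$, $c_0$ and $\mu$. Since $\tau$ vanishes off $\Omega_\mu$, part (3) and the Poincaré inequality give $[\tau]^2\le s\int\tau\le Cs[\tau]$. Thus $[\tau]\le Cs$.

Write $\Delta_vg=g(\cdot+v)-g$. By (1), $\Delta_v\psi_\alpha\cdot\Delta_vg_\alpha\ge0$ pointwise. Integrating yields $[\Delta_vg_\alpha]\le[\Delta_vh]$, so the $\dot H^{3/2}$ seminorms of the $g_\alpha$ are uniformly bounded.

Let $\varepsilon_\rho(\alpha)$ be the $\dot H^{3/2}$ seminorm of the part of $g_\alpha$ with frequencies above $\rho$. By Cauchy–Schwarz in Fourier space,
$$s^{-1}\|\nabla\tau\|_{L^2}^2\le C\rho s+C\varepsilon_\rho(\alpha)+C\varepsilon_\rho(\alpha+s).$$
Integrate in $\alpha$, let $s\to0$, and then let $\rho\to\infty$ using dominated convergence. ∎

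### 4.2. A monotonicity formula

**Proposition 4.3.** *The quantity $\Phi(\alpha)=\int\big(\frac13\psi_\alpha^3-Q\psi_\alpha\big)$ satisfies $\Phi(2\mu)\le\Phi(\mu)$.*

*Proof.* Keep the notation of Lemma 4.2, and set $Q'=\psi_{\alpha'}^2-|\nabla h_{\alpha'}|^2$. By Plancherel's identity, $\int Q'=c_0^2|\mathbb T|=\int Q$.

On $\Omega_{\alpha'}$ we have $|D|\tau=s$. Almost everywhere off $\Omega_{\alpha'}$ we have $\nabla h_{\alpha'}=\nabla h$ and $\psi_{\alpha'}\ge\psi\ge0$, so that $Q'\ge Q$, while $|D|\tau\le s$. Therefore
$$\int(Q'-Q)\,|D|\tau=\int(Q'-Q)(|D|\tau-s)\le0.\tag{4.3}$$

Next, $|D|\nabla h_\alpha=-\nabla\psi_\alpha=0$ in the open set $\Omega_\alpha$. Let $Y$ be a mollification of $\nabla h_\alpha$. Formula (4.1) gives the Córdoba–Córdoba inequality $|D|(|Y|^2)\le2Y\cdot|D|Y$. For $\eta>0$ the function $(\tau-\eta)_+$ has compact support in $\Omega_\alpha$, so $\int|Y|^2\,|D|(\tau-\eta)_+\le0$ once the mollification is fine enough. Remove the mollification and let $\eta\to0$. Since $(\tau-\eta)_+\to\tau$ in $H^1$, we obtain
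$$\int|\nabla h_\alpha|^2\,|D|\tau\le0.\tag{4.4}$$

By the convexity of $v^3$ on $[0,\infty)$, (4.3) and (4.4),
$$\Phi(\alpha')-\Phi(\alpha)\le\int(\psi_{\alpha'}^2-Q)\,|D|\tau\le\int\big(|\nabla h_{\alpha'}|^2-|\nabla h_\alpha|^2\big)|D|\tau\le2\|\nabla h\|_\infty\|\nabla\tau\|_{L^2}^2.$$
Divide by $s$, integrate over $\alpha\in[\mu,2\mu]$, and let $s\to0$. The left side tends to $\Phi(2\mu)-\Phi(\mu)$, because $\Phi$ is continuous by Lemma 4.2(3). The right side tends to zero by Lemma 4.2(4). ∎

*Proof of Theorem 4.1.* The function $\Psi(v)=\frac13(v-\mu)^2(v+2\mu)$ differs from $v^3/3$ by an affine function. It is nonnegative on $[0,\infty)$ and decreasing on $[0,\mu]$.

On $\Omega_\mu$ we have $\Psi(\psi_\mu)=0$, and off $\Omega_\mu$ we have $0\le\psi_{2\mu}\le\psi_\mu\le\mu$. So $\Psi(\psi_{2\mu})\ge\Psi(\psi_\mu)$ everywhere. On $\{\psi\ge2\mu\}$ the difference equals $\frac43\mu^3$. As $\psi_\mu$ and $\psi_{2\mu}$ have the same mean, Proposition 4.3 and Lemma 4.2(3) give
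$$\tfrac43\mu^3|\{\psi\ge2\mu\}|\le\int Q(\psi_{2\mu}-\psi_\mu)\le2\mu\int(|Q|-\delta)_++2\delta\mu|\Omega_\mu|.$$
To conclude, note that Lemma 4.2(1) implies
$$\frac\mu2|\Omega_\mu|\le\int\Big(\psi_\mu-\min\big(\psi,\tfrac\mu2\big)\Big)=\int\Big(\psi-\frac\mu2\Big)_+.\qquad∎$$

## 5. An Approximate Equation for the Jet

We now produce a function to which Theorem 4.1 applies. Let
$$W=(W_0,\dots,W_n)=(\kappa J,\lambda^{-1}\partial_1J,\dots,\lambda^{-1}\partial_nJ),\qquad f=\log|W|,\qquad\omega=W/|W|.$$
The small weight on $W_0$ makes $W$ vary slowly near regular nodal points. We have
$$|W|^2=\kappa^2\sum_0^m\beta_j^2+\sum_1^{m+1}\beta_j^2,\qquad\lambda^{-2}|\nabla W|^2=\kappa^2\sum_1^{m+1}\beta_j^2+\sum_2^{m+2}\beta_j^2.\tag{5.1}$$
Hence (2.3) gives, on $B_5\times I$,
$$|\nabla f|^2+|\nabla\omega|^2=|\nabla W|^2/|W|^2\le4\lambda^2.\tag{5.2}$$

Fix cutoffs $\chi\in C_c^\infty(B_2)$ and $\chi_1\in C_c^\infty(B_4)$ with values in $[0,1]$, equal to $1$ on $B_1$ and $B_3$ respectively. Regard $h=\chi f$ and $h_1=\chi_1f$ as functions on $\mathbb T\times I$. Since $\kappa|u|\le\kappa|J|\le|W|\le C$, Lemmas 2.3 and 2.4 give, at each time,
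$$\|h_1\|_{L^{n+1}}\le C_\kappa\Lambda,\qquad\|h_1\|_{L^\infty}\le C_\kappa\Lambda\log(\lambda/\Lambda),\qquad\|\nabla h_1\|_{L^\infty}\le C\lambda.\tag{5.3}$$

**Proposition 5.1.** *For small $\kappa$, the function $\psi=\kappa\lambda-|D|h$ is nonnegative on $\mathbb T\times I$. Moreover, there is $\zeta\ge0$ with $\iint\zeta^2\le C_\kappa\Lambda^2|I|$ such that*
$$\big|\psi-\chi|\nabla\omega|\big|+|\nabla h-\chi\nabla f|\le C(\kappa\lambda+\zeta),\tag{5.4}$$
$$\chi^2\big||\nabla\omega|^2-|\nabla f|^2\big|\le C\lambda(\kappa\lambda+\zeta).\tag{5.5}$$

We prove this after three lemmas. The first two adapt [FGJW, Theorem 1.5 and §2], which treat $W=\nabla u$ for harmonic $u$.

### 5.1. A nonnegative defect

Write $|\xi|_a^2=a^{ij}\xi_i\xi_j$, and let $\mathcal D$ be the operator with symbol $|\xi|_{a(x,t)}$. Let $\sigma$ be the distance from the linear map $\nabla\omega$ to the set of maps of rank at most one.

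**Lemma 5.2.** *There is $K=K(\kappa)$ such that, on $B_2\times I$, the function $\psi_1=K\Lambda-\mathcal Dh_1$ is nonnegative and*
$$\Pi:=\psi_1^2-|\nabla\omega|_a^2\ge c\sigma^2,\qquad\big|\mathcal Dh_1-|D|h_1\big|\le C\kappa(\psi_1+K\Lambda).$$

*Proof.* Let $\phi$ be holomorphic near the closed unit disc, with $\phi(0)=1$. Dropping the contribution of the zeros in Carleman's formula for the upper half disc [Le, Lecture 24] gives
$$-\operatorname{Im}\phi'(0)\le\frac2\pi\int_0^\pi\log|\phi(e^{i\vartheta})|\sin\vartheta\,d\vartheta+\frac1\pi\int_0^1(s^{-2}-1)\log|\phi(s)\phi(-s)|\,ds.$$

Fix $t$, a point $x\in B_2$ and a unit vector $\theta$. Choose a unit vector $\upsilon\perp\omega(x)$ with $\partial_\theta\omega(x)=|\partial_\theta\omega(x)|\upsilon$, and take
$$\phi(z)=(\omega(x)-i\upsilon)\cdot W(x+z\theta)/|W(x)|.$$
Then $-\operatorname{Im}\phi'(0)=|\partial_\theta\omega(x)|$. We have $\log|\phi|\le C-f(x)$ on the arc, and $\log|\phi(s)|\le f(x+s\theta)-f(x)$ for real $s$. The multiplier $|\theta\cdot D|$ is given by
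$$-|\theta\cdot D|h_1(x)=\frac1\pi\int_0^\infty\frac{h_1(x+s\theta)+h_1(x-s\theta)-2h_1(x)}{s^2}\,ds.$$
When this is inserted, the remaining multiples of $f(x)$ cancel, and we find
$$|\partial_\theta\omega|\le\psi_\theta:=E_\theta-|\theta\cdot D|h_1,\qquad E_\theta=C+\frac1\pi\int_{\mathbb R}|h_1(x+s\theta)|\min(1,s^{-2})\,ds.\tag{5.6}$$

Let $d\theta$ be the rotation invariant measure on the sphere with $\int|\theta_1|\,d\theta=1$. Hölder's inequality and (5.3) give $\int E_\theta\,d\theta\le C_\kappa\Lambda$. For every $1$-homogeneous function $G$, polar coordinates give
$$\int G(a^{1/2}\theta)\,d\theta=\int G(\theta)w(\theta)\,d\theta,\qquad w=(\det a)^{-1/2}|a^{-1/2}\theta|^{-n-1}=1+O(\kappa).$$
In particular $|D|=\int|\theta\cdot D|\,d\theta$ and $\mathcal D=\int w\,|\theta\cdot D|\,d\theta$. Choose $K$ so that $\int wE_\theta\,d\theta\le K\Lambda$. With $T=(\nabla\omega)a^{1/2}$, we get from (5.6) that
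$$\psi_1\ge\int w\psi_\theta\,d\theta\ge\int|T\theta|\,d\theta,\qquad\big|\mathcal Dh_1-|D|h_1\big|\le C\kappa\int w(\psi_\theta+E_\theta)\,d\theta\le C\kappa(\psi_1+K\Lambda).$$

It remains to show that $(\int|T\theta|\,d\theta)^2\ge|T|^2+c\sigma^2$. Scale so that $|T|=1$, and rotate so that $|T\theta|^2=\sum p_i\theta_i^2$ with $p_1\ge\dots\ge p_n$ and $\sum p_i=1$. Then
$$|T\theta|^2-\Big(\sum p_i|\theta_i|\Big)^2=\sum_{i<j}p_ip_j(|\theta_i|-|\theta_j|)^2.$$
So $|T\theta|$ exceeds $\sum p_i|\theta_i|$ by at least half of the right side. Since $p_1\ge1/n$, integration gives $\int|T\theta|\,d\theta\ge1+c\sum_{j\ge2}p_j$. The last sum is the squared distance from $T$ to the maps of rank at most one, which is comparable to $\sigma^2$. ∎

**Lemma 5.3.** *We have $\iint\chi^2\Pi\,dx\,dt\le C_\kappa\Lambda^2|I|$.*

*Proof.* The chain rule gives $\mathcal Lf=|\nabla\omega|_a^2-|\nabla f|_a^2+W\cdot\mathcal LW/|W|^2$. On $B_2\times I$, therefore,
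$$\Pi=K^2\Lambda^2-2K\Lambda\,\mathcal Dh_1+\big((\mathcal Dh_1)^2-|\nabla h_1|_a^2\big)-\mathcal Lh_1+\frac{W\cdot\mathcal LW}{|W|^2}.$$
We integrate each term against $\chi^2$.

By (2.4) and Proposition 3.2, the last term contributes at most $C_\kappa(q\Lambda\lambda+\Lambda^2)|I|\le C_\kappa\Lambda^2|I|$. After integration by parts, (5.3) bounds the contribution of $\mathcal Lh_1$ by $C_\kappa\Lambda(|I|+1)\le C_\kappa\Lambda^2|I|$. Also $|\int\chi^2\mathcal Dh_1\,dx|\le C\|h_1\|_{L^2}$, because $\int\chi^2|\xi|_ae^{i\xi\cdot x}dx$ decays rapidly in $\xi$.

Expanding $h_1$ in a Fourier series, we write the spatial integral of the quadratic term as
$$\frac12\sum_{\xi,\eta}\hat h_1(\xi)\overline{\hat h_1(\eta)}\int\chi^2\Big(|\xi-\eta|_a^2-(|\xi|_a-|\eta|_a)^2\Big)e^{i(\xi-\eta)\cdot x}\,dx.$$
Every $x$-derivative of $|\xi|_a$ is Lipschitz in $\xi$. So the expression in parentheses and all its $x$-derivatives are $O(|\xi-\eta|^2)$. Integrating by parts $n+3$ times bounds the integral by $C(1+|\xi-\eta|)^{-n-1}$. By Schur's test, the sum is at most $C\|h_1\|_{L^2}^2\le C_\kappa\Lambda^2$. ∎

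### 5.2. Near conformality

The next lemma is a version for jets of the pointwise Jacobian bound in [SZ, §2]. Let $\mathcal T=\mathcal T_{\kappa^2\lambda^2}$ be the set from Proposition 3.3.

**Lemma 5.4.** *On $(B_2\times I)\setminus\mathcal T$ we have $\big||\nabla\omega|^2-|\nabla f|^2\big|\le C\lambda(\sigma+\kappa\lambda)$.*

*Proof.* Write $\omega=(\omega_0,\dots,\omega_n)$ and $\xi=\nabla f$. For $1\le i,j\le n$ put
$$T_{ij}=\frac{\partial_{ij}J}{\lambda|W|}=\partial_i\omega_j+\xi_i\omega_j,$$
which is symmetric in $i,j$. Since $|\nabla W_0|\le\kappa\lambda|W|$,
$$\sum_{i,j}|T_{ij}|^2=|\xi|^2+|\nabla\omega|^2+O(\kappa\lambda^2),\qquad\sum_j\omega_j\cdot T_{ij}=\xi_i+O(\kappa\lambda).$$
Moreover,
$$\Delta J=\partial_tJ+\mathcal LJ-b\cdot\nabla J-(a^{ij}-\delta^{ij})\partial_{ij}J.$$
Off $\mathcal T$ each term on the right is $O(\kappa\lambda^2|W|)$, by (2.4), (5.2), the bound $\kappa|J|\le|W|$ and the size of $A_\kappa$. Thus $|\operatorname{tr}T|\le C\kappa\lambda$.

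Substituting $\partial_i\omega_j=T_{ij}-\xi_i\omega_j$, we compute
$$\begin{aligned}\sum_{i,j}(\partial_i\omega_j\cdot\partial_j\omega_i-\partial_i\omega_i\cdot\partial_j\omega_j)&=\sum_{i,j}\big(|T_{ij}|^2-2\xi_i\,\omega_j\cdot T_{ij}\big)-|\operatorname{tr}T|^2+2\operatorname{tr}T\cdot\sum_i\xi_i\omega_i\\&=|\nabla\omega|^2-|\xi|^2+O(\kappa\lambda^2).\end{aligned}$$
The left side is a quadratic form in $\nabla\omega$, of norm at most $C$, that vanishes on maps of rank one. It is therefore $O(\sigma|\nabla\omega|)=O(\sigma\lambda)$. ∎

*Proof of Proposition 5.1.* Let $\zeta=\chi(\sqrt\Pi+\lambda1_{\mathcal T})$. Its $L^2$ bound follows from Lemma 5.3 and Proposition 3.3. Inequality (5.5) follows from Lemmas 5.2 and 5.4 off $\mathcal T$, and from (5.2) on $\mathcal T$.

Since $h=\chi h_1$, formulas (4.1) and (5.3) give
$$\big||D|h-\chi|D|h_1\big|\le C\|h_1\|_{L^\infty}+C\int\frac{\min(1,|y|)\min(\lambda|y|,\|h_1\|_{L^\infty})}{|y|^{n+1}}\,dy\le C\big(\lambda\|h_1\|_{L^\infty}\big)^{1/2}.$$
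If $A_\kappa$ is large, this quantity, $|f\nabla\chi|$ and $K\Lambda$ are all at most $\kappa\lambda/4$. By Lemma 5.2,
$$\big||D|h+\chi\psi_1\big|\le C\kappa\chi\psi_1+\kappa\lambda\quad\text{on }\mathbb T\times I.$$
Hence $\psi\ge(1-C\kappa)\chi\psi_1\ge0$. Finally, $0\le\psi_1-|\nabla\omega|_a\le\sqrt\Pi$ and $|\nabla\omega|_a=|\nabla\omega|+O(\kappa\lambda)$, which gives (5.4). ∎

## 6. Volume Estimates and Regularity

We first prove Theorem 2.2, then deduce the results of Section 1.2 and show that they are sharp.

### 6.1. Proof of Theorem 2.2

On $\mathcal E^1_\lambda$ we have $|\nabla J|^2\ge\lambda^2|J|^2/2$. The case $p=1$ therefore follows from Proposition 3.2 if $\lambda\ge A_\kappa\Lambda$, and it is trivial otherwise. The case $p=2$ rests on the following recursion.

**Lemma 6.1.** *If $\kappa$ is small, $u$ is $\Lambda$-admissible and $\lambda\ge A_\kappa\Lambda$, then*
$$|\mathcal E^2_\lambda\cap(B_1\times I)|\le C\kappa\,|\mathcal E^2_{\lambda/64}\cap(B_2\times I)|+C_\kappa\Lambda^2\lambda^{-2}|I|.$$

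*Proof.* We may assume that $u$ is normalized. Let $\psi$ and $\zeta$ be as in Proposition 5.1, and put $Q=\psi^2-|\nabla h|^2$. By (5.2), (5.4) and (5.5),
$$|Q|\le C_2\kappa\lambda^2+C\kappa^{-1}\zeta^2.\tag{6.1}$$

On $\mathcal E^2_\lambda$, (5.1) gives $|W|^2\le4\sum_2^{m+2}\beta_j^2$, so $|\nabla f|^2+|\nabla\omega|^2\ge\lambda^2/4$. At such a point with $x\in B_1$ and $\zeta\le\kappa\lambda$, we get $|\nabla\omega|\ge\lambda/3$ from (5.5), and then $\psi\ge\lambda/4$ from (5.4). Thus
$$\mathcal E^2_\lambda\cap(B_1\times I)\subset\{\psi\ge\lambda/4\}\cup\{\zeta>\kappa\lambda\}.\tag{6.2}$$

Conversely, if $|\nabla\omega|\ge\lambda/32$, then (5.1) gives
$$\sum_2^{m+2}\beta_j^2\ge(32^{-2}-\kappa^2)|W|^2\ge64^{-2}(\kappa^2\beta_0^2+\beta_1^2).$$
Replacing $\lambda$ by $\lambda/64$ multiplies $\beta_j$ by $64^j$, so the point lies in $\mathcal E^2_{\lambda/64}$. With (5.4) this yields
$$(\psi-\lambda/16)_+\le2\lambda\,1_{\mathcal E^2_{\lambda/64}\cap(B_2\times I)}+C\zeta^2/\lambda.\tag{6.3}$$

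At each time, apply Theorem 4.1 with $c_0=\kappa\lambda$, $\mu=\lambda/8$ and $\delta=C_2\kappa\lambda^2$. Using (6.1) and (6.3) and integrating over $I$, we obtain
$$|\{\psi\ge\lambda/4\}|\le C\kappa\,|\mathcal E^2_{\lambda/64}\cap(B_2\times I)|+C_\kappa\lambda^{-2}\iint\zeta^2.$$
The lemma follows from (6.2), Chebyshev's inequality and the bound on $\iint\zeta^2$. ∎

Let $\mathcal V(A)\le|B_1|$ be the supremum of $|\mathcal E^2_{A\Lambda}\cap(B_1\times I)|/|I|$ over all $\Lambda$, all $I$ and all $\Lambda$-admissible $u$.

Given such a $u$ and $x_0\in B_2$, consider $v(x,t)=u(x_0+x/2,t/4)$ on the interval $4I$. At corresponding times,
$$\|v\|_R\le\|u\|_R\le e^\Lambda\|u\|_1\le e^\Lambda\|v\|_6.$$
Since $R\ge36$, the three circles theorem gives $\|v\|_6\le e^\Lambda\|v\|_1$. So $v$ is $2\Lambda$-admissible. Because $m$ increases with $\Lambda$, the change of variables carries $\mathcal E^2_\lambda(u)$ into $\mathcal E^2_{\lambda/2}(v)$.

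Covering $B_2$ by boundedly many balls $B(x_0,\frac12)$, we deduce from Lemma 6.1 that
$$\mathcal V(A)\le C_3\kappa\,\mathcal V(A/256)+C_\kappa A^{-2}\qquad(A\ge A_\kappa),$$
where $C_3$ depends only on $n$. Now fix $\kappa$ so small that also $256^2C_3\kappa\le\frac12$. Then
$$A^2\mathcal V(A)\le\tfrac12(A/256)^2\mathcal V(A/256)+C_\kappa\qquad(A\ge A_\kappa).$$
As $A^2\mathcal V(A)$ is bounded for $A\le A_\kappa$, it is bounded for all $A>0$. This proves Theorem 2.2. ∎

### 6.2. Proof of the main results in the analytic setting

*Proof of Theorem 1.1.* Constants may now depend on $M$. We use the classical interior estimate of spatial analyticity [F, E]. It provides a complex neighborhood $U$ of $\overline{B_1}$, of width depending only on $n$ and $M$, such that for $|t|\le1$ the function $u(\cdot,t)$ extends holomorphically to $U$ with
$$\sup_U|u(\cdot,t)|^2\le C\int_{B_2\times(t-1,t)}u^2.$$
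By (1.3), the right side is at most $C\Theta\sup_{B_{1/2}}|u(\cdot,t)|^2$. Applying the three circles theorem along a chain of balls, we get, for small $\rho'$ and $|x_0|\le\frac14$,
$$\sup_U|u(\cdot,t)|\le(2+\Theta)^{C(\rho')}\sup_{x_0+\mathbb B_{\rho'}}|u(\cdot,t)|.$$

Fix $\mathbf x_0=(x_0,t_0)\in P(\mathbf 0,\frac14)$. If $\rho=\rho(M)$ is small, it follows that
$$v(x,t)=u\big(x_0+\rho\,a(\mathbf x_0)^{1/2}x,\ t_0+\rho^2t\big)$$
is $\Lambda$-admissible on $[-2,2]$, with $\Lambda=C\log(2+\Theta)$. These changes of variables are uniformly bi-Lipschitz for the parabolic distance, and boundedly many images of $P(\mathbf 0,1)$ cover $P(\mathbf 0,\frac14)$. So it suffices to bound $|P(\mathscr C^k(v),r)\cap P(\mathbf 0,1)|$. We may also assume $r\le c/\Lambda$, since the estimate is otherwise trivial.

Let $p=n+2-k$ and $\lambda=\eta/r$, with $\eta$ a small dimensional constant. On $\mathscr C^k(v)$ the entries of $J/|J|$ of order less than $p$ vanish. By (2.5), they have norm at most $\frac12$ on $P(\mathscr C^k(v),r)\cap P(\mathbf 0,1)$. By (2.1) this set lies in $\mathcal E^p_\lambda$, and Theorem 2.2 applies. ∎

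*Proof of Corollary 1.2.* Theorem 1.1 gives
$$\mathcal H^k_{\mathcal P}\big(\mathscr C^k(u)\cap P(\mathbf 0,\tfrac14)\big)\le C\log^{n+2-k}(2+\Theta).$$
Call a submanifold *vertical* if it is cut out by $n+2-k$ smooth functions with independent spatial gradients. We first show that countably many of these cover almost all of $\mathscr C^k(u)\cap P(\mathbf 0,\frac14)$. For $k=n+1$ this holds because $S(u)$ is $\mathcal H^{n+1}_{\mathcal P}$-null.

For $k=n$, let $S^d$ be the set where the spatial vanishing order is exactly $d$, with $2\le d<\infty$. Fix a point of $S^d$. If two spatial derivatives of $u$ of order $d-1$ have independent gradients there, they cut out a vertical submanifold that contains $S^d$ locally.

Otherwise $\nabla^du=\gamma\,\theta^{\otimes d}$ at that point, with $\gamma\ne0$ and $|\theta|=1$. The function $w=\partial_\theta^{d-2}u$ vanishes on $S^d$ together with $\nabla w$. At the chosen point, $\nabla^2w=\gamma\,\theta\otimes\theta$ and $\partial_tw=\gamma|\theta|_a^2\ne0$. For nearby points $(x,t),(y,s)\in S^d$, Taylor's formula for $w$ and for $\partial_\theta w$ gives
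$$|t-s|\le C_w|x-y|^2,\qquad|\theta\cdot(x-y)|\le\tfrac12|x-y|.$$
So $S^d$ is locally bi-Lipschitz, for the parabolic distance, to a subset of $\mathbb R^{n-1}$. It is therefore $\mathcal H^n_{\mathcal P}$-null near that point.

After removing a null set, we can thus partition $\mathscr C^k(u)\cap P(\mathbf 0,\frac14)$ into Borel sets $E_j$, each contained in a compact piece of a vertical submanifold. Cover $E_j$ by balls $P(\mathbf x_i,r_i)$ centered on $E_j$, with radii as small as we like and
$$\sum r_i^k\le C\mathcal H^k_{\mathcal P}(E_j)+2^{-j}.$$

Let $V_i$ be the vertical plane tangent at $\mathbf x_i$ to the time slice of the submanifold. After parabolic rescaling by $r_i^{-1}$, the submanifold is a graph over $V_i\cap P(\mathbf 0,20)$ with $C^1$ norm $O_j(r_i)$. Multiply the graphing function by a cutoff equal to $1$ on $P(\mathbf 0,10)$. Its parabolic Lipschitz constant and the supremum of its half time derivative are then $O_j(r_i)$. Both quantities are scale invariant, so the resulting map $F_i$ is $\epsilon$-regular when $r_i$ is small. ∎

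### 6.3. Proof of the main theorem in the caloric setting

Mild growth ensures that $u$ is reproduced by the heat kernel from each of its time slices. Parseval's identity for Hermite polynomials then gives
$$H_{\mathbf y}(\tau)=\sum_{j\ge0}w_j\tau^j,\qquad N_{\mathbf y}(\tau)=\frac{\sum_jjw_j\tau^j}{\sum_jw_j\tau^j},\qquad w_j=\frac{2^j}{j!}|\nabla^ju(\mathbf y)|^2.\tag{6.4}$$
In particular $N=\tau H'/H$ is nondecreasing. Applying Cauchy–Schwarz to the reproducing formula gives
$$|u(\mathbf y+(z,t))|^2\le Ce^{|z|^2/\tau}H_{\mathbf y}(\tau)\qquad(z\in\mathbb C^n,\ |t|\le\tau/2)\tag{6.5}$$
at all times in the domain. Integrating this, we get
$$H_{\mathbf x}(\tau/16)\le CH_{\mathbf y}(\tau)\qquad\text{for }\mathbf x\in P(\mathbf y,\sqrt\tau/2).\tag{6.6}$$

*Proof of Theorem 1.3.* Let $\tau_0=10^5$ and $\mathbf y\in\overline{P(\mathbf 0,1)}$. By (6.6),
$$H_{\mathbf y}(\tau_0/16)\le CH_{\mathbf 0}(\tau_0)\le C\,512^\Lambda H_{\mathbf 0}(\tau_0/512)\le C\,512^\Lambda H_{\mathbf y}(\tau_0/32).$$
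Hence $N_{\mathbf y}(1)\le\Lambda_1:=C\Lambda$. By Markov's inequality, the terms with $j\le2\Lambda_1$ carry at least half of the series for $H_{\mathbf y}(\tau)$ whenever $\tau\le1$.

Take $\mathbf y=(0,t)$ and $\tau=1/\Lambda_1$ in (6.5), and use Cauchy's estimate $|\nabla^ju(0,t)|\le C^jj!\,\|u(\cdot,t)\|_1$. This gives
$$\|u(\cdot,t)\|_R^2\le e^{C\Lambda}\sum_{j\le2\Lambda_1}(C/\Lambda_1)^jj!\,\|u(\cdot,t)\|_1^2\le e^{C\Lambda}\|u(\cdot,t)\|_1^2.$$
So $u$ is $C\Lambda$-admissible on $[-1,1]$, and we may assume $m\ge2\Lambda_1$.

Let $p=n+2-k$ and $\lambda=\eta/r$, where $\eta$ is a small dimensional constant. We may assume $r\le\eta$. By Theorem 2.2, it is enough to show that if $\mathbf y\in P(\mathbf 0,1)\setminus\mathcal E^p_\lambda$ and $\mathbf x\in P(\mathbf y,r)\cap P(\mathbf 0,1)$, then $\mathbf x\notin\mathscr C^k_r(u)$.

Put $\tau=100r^2$. By (2.1) and the Markov bound at scale $1$,
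$$\sum_{j=p}^mw_j\tau^j\le200\eta^2\sum_{j<p}w_j\tau^j,\qquad\sum_{j>m}w_j\tau^j\le\tau^{m+1}\sum_{j\le m}w_j\le\tau\sum_{j\le m}w_j\tau^j.$$
Let $\ell$ be the spatial Taylor polynomial of $u$ at $\mathbf y$ of degree $p-1$, and indicate by a superscript the function to which $H$ refers. We have shown that
$$H^{u-\ell}_{\mathbf y}(\tau)\le C\eta^2H^\ell_{\mathbf y}(\tau)\le C\eta^2H^\ell_{\mathbf x}(r^2).$$
By (6.5), (6.6) and Cauchy's estimate,
$$H^{u-\ell}_{\mathbf x}(r^2)+\sup_{P(\mathbf x,r/16)}\big(|u-\ell|^2+2r^2|\nabla(u-\ell)|^2\big)\le C\eta^2H^\ell_{\mathbf x}(r^2).$$

On the other hand, $H^\ell_{\mathbf x}(r^2)=\ell(x)^2+2r^2|\nabla\ell|^2$. Thus $\ell^2+2r^2|\nabla\ell|^2\ge\frac12H^\ell_{\mathbf x}(r^2)$ on $P(\mathbf x,r/16)$, and $\nabla\ell=0$ when $p=1$. For small $\eta$, the inequality defining $\mathscr C^k_r(u)$ therefore fails at $\mathbf x$ with $s=r$. ∎

### 6.4. Sharpness and time slices

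Let $n\ge2$ and let $K$ be a large integer.

**Example 6.2.** The function
$$u=e^{\sqrt2Kx_2}\sin(Kx_1)\cos(Kx_2+2\sqrt2K^2t)$$
is caloric, and $\Theta\le e^{CK}$. At each time its nodal set consists of two orthogonal families of hyperplanes with spacing $\pi/K$, and all their intersections are singular. So the volume in Theorem 1.1 is at least $c(Kr)^{n+2-k}$ for every $r\le1/K$. Likewise $\mathcal H^k_{\mathcal P}(\mathscr C^k(u)\cap P(\mathbf 0,\frac14))\ge cK^{n+2-k}$, so Corollary 1.2 is sharp as well.

**Example 6.3.** Let $z=x_1+ix_2$ and $u=\operatorname{Re}z^K$, so that $N_{\mathbf 0}\equiv K$. The nodal set consists of $K$ hyperplanes at equal angles. By (6.4),
$$H_{\mathbf x}(s^2)\ge2s^4|\nabla^2u|^2\ge K^4s^4|z|^{2K-4},\qquad\text{while}\qquad u^2+2s^2|\nabla u|^2\le|z|^{2K}+2K^2s^2|z|^{2K-2}.$$
Hence $S_r(u)\supset P(\mathbf 0,1)\cap\{|z|\le Kr/100\}$. The volume in Theorem 1.3 is thus at least $c(Kr)^{n+2-k}$ for every $r\le1/K$.

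**Remark 6.4.** Let $S^t=\{x\in B_1:(x,t)\in S(u)\}$. Theorem 1.3 and Fatou's lemma give
$$\int_{-1}^1\mathcal H^{n-2}(S^t)\,dt\le C\Lambda^2.$$
The time integral cannot be replaced by a bound at almost every time that depends only on $\Lambda$, as is stated in the time slice corollaries of [HKM, §1.2]. Indeed,
$$u=x_2\big(x_2^2+6t+\delta e^{-K^2t}\sin Kx_1\big)$$
is caloric, and $N_{\mathbf 0}(10^5)\le4$ when $\delta>0$ is small in terms of $K$. Its singular set contains $\{x_2=0,\ \delta\sin Kx_1=-6te^{K^2t}\}$. Therefore $\mathcal H^{n-2}(S^t)\ge cK$ for all $|t|\le\delta/12$.
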